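\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Heat kernel ratios on homogeneous manifolds]{Non-monotonicity and universality of heat kernel ratios on homogeneous Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_t$ be the heat kernel of a homogeneous Riemannian manifold. We consider the Riemannian form of a question of Peres: is the ratio $p_t(x,y)/p_t(x,x)$ non-decreasing in time? This is true on flat tori, by a theorem of Regev and Stephens-Davidowitz. We show that it is false in general, and that the ratio can have essentially any shape. More precisely, let $\varphi:[0,\infty]\to[0,1]$ be continuous, with $\varphi(0)=0$ and $\varphi(\infty)=1$, and let $\varepsilon>0$. Then for every large $n$ there are a left-invariant metric on $\SU(n)$ and a point $x$ such that
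$$\sup_{t>0}\Big|\frac{p_t(e,x)}{p_t(e,e)}-\varphi(t)\Big|<\varepsilon .$$
The conditions on $\varphi$ are necessary. The same approximation is possible on solvable groups diffeomorphic to a Euclidean space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Release a unit of heat at a point $x$ of a connected Riemannian manifold $M$, and compare the temperature at another point $y$ with the temperature at the source. If $p_t$ is the kernel of $e^{t\Delta}$, the comparison is made by the \emph{relative mass}
\begin{equation}\label{relmass}
r(t)=\frac{p_t(x,y)}{p_t(x,x)},\qquad t>0 .
\end{equation}
When $M$ is homogeneous, $p_t(x,x)$ does not depend on $x$, so that $r\le 1$ by the Cauchy--Schwarz inequality. Moreover $r(t)\to0$ as $t\to0$, and $r(t)\to1$ as $t\to\infty$ if $M$ is compact. One expects the temperature to even out steadily, that is, $r$ to be non-decreasing.

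The familiar examples support this expectation. If $\delta$ is the distance between $x$ and $y$, then $r(t)=e^{-\delta^2/4t}$ in $\R^n$, and $r(t)=\frac{\delta}{\sinh\delta}\,e^{-\delta^2/4t}$ in three-dimensional hyperbolic space. The property can also be read as a Harnack inequality. On a compact homogeneous manifold it says that $u(t,y)/p_t(x,x)$ is non-decreasing in $t$ for every positive solution $u$ of the heat equation. In $\R^n$ this is the monotonicity of $t^{n/2}u$, a consequence of the Li--Yau inequality \cite{LY86}.

Monotonicity of the relative mass was asked by Peres in 2013 for vertex-transitive graphs, and independently by Price for flat tori; see \cite{RS16} for the history. The second question has a positive answer.

\begin{theorem}[Regev and Stephens-Davidowitz \cite{RSD17}]
On every flat torus, the relative mass is non-decreasing.
\end{theorem}

The proof rests on the inequality
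\begin{equation}\label{RSD}
p_t(x)^2\,p_t(y)^2\le p_t(0)^2\,p_t(x+y)\,p_t(x-y),
\end{equation}
where $p_t(x)=p_t(0,x)$. Price \cite{Pri17} extended both the inequality and the monotonicity to Cayley graphs of abelian groups. Further classes of graphs with monotone relative mass were found by Nica \cite{Nic20} and by Kubo and Namba \cite{KN22}. For general graphs, however, the answer to Peres's question is negative.

\begin{theorem}[Regev and Shinkar \cite{RS16}]
There is a finite Cayley graph on which the relative mass of the continuous-time random walk is not non-decreasing.
\end{theorem}

Their example is a lamplighter group. The construction uses a finite group permuting the lamps, and a connected group has no non-trivial continuous action on a finite set. It therefore does not decide the question on manifolds. As far as we know, no homogeneous Riemannian manifold with non-monotone relative mass has been found before.

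We show that such manifolds exist, and we determine which functions can be approximated by their relative masses. Let
$$\mathcal C=\{\varphi:[0,\infty]\to[0,1]\ \text{continuous}:\ \varphi(0)=0,\ \varphi(\infty)=1\},$$
with the uniform norm. By the remarks following \eqref{relmass}, every relative mass on a compact homogeneous manifold lies in $\mathcal C$. Our main result is the converse, up to an arbitrarily small error.

\begin{theorem}\label{main}
Let $\varphi\in\mathcal C$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] There are a solvable Lie group $G=\R^{2m}\rtimes\R^d$, a left-invariant Riemannian metric on $G$ and a point $x\in G$ such that
\begin{equation}\label{approx}
\sup_{t>0}\Big|\frac{p_t(e,x)}{p_t(e,e)}-\varphi(t)\Big|<\varepsilon .
\end{equation}
\item[(ii)] For every sufficiently large $n$, there are a left-invariant Riemannian metric on $\SU(n)$ and a point $x\in\SU(n)$ such that \eqref{approx} holds.
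\end{enumerate}
\end{theorem}

Thus the uniform closure of the relative masses of compact homogeneous manifolds is exactly $\mathcal C$. For instance, the relative mass can fall from $0.99$ to $0.01$ within an arbitrarily short time interval, and it can do so any prescribed number of times. It follows that even the weaker, additive form of \eqref{RSD} has no analogue on compact Lie groups.

\begin{corollary}\label{cor}
For every sufficiently large $n$, there are a left-invariant metric on $\SU(n)$, a time $t>0$ and $x,y\in\SU(n)$ such that, with $p_t(x)=p_t(e,x)$,
$$p_t(xy)+p_t(xy^{-1})<2\,\frac{p_t(x)\,p_t(y)}{p_t(e)} .$$
\end{corollary}

The dimensions in Theorem \ref{main} are large, and we do not estimate them. The metrics are not bi-invariant, and we make no claim about symmetric spaces.

Let us describe the proof. On $V\rtimes\R^d$, Brownian motion in the fibre $V$ is Gaussian once the motion in the base $\R^d$ is known. This is a standard device in the study of heat kernels on solvable groups; see for instance \cite{Var96}. The relative mass then becomes an average over Brownian bridges in the base, weighted by a determinant. By adding many auxiliary planes to $V$, we make this weight confine the bridge so strongly that its occupation measure becomes a Gaussian measure, with variance proportional to $t$ and a random centre. The idea that conditioning the fibre to return confines the base motion, and that the relative mass detects the confinement, comes from the lamplighter example of \cite{RS16}. In our setting the limit can be computed exactly. It is multiplicative under tensor products of fibres, and this gives enough functions to apply the Weierstrass theorem. Finally, our solvable groups are limits of $\SU(n)$ under contractions in the sense of In\"on\"u and Wigner \cite{IW53}.

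Section \ref{S2} collects some facts about heat kernels and Brownian bridges. In Section \ref{S3} we compute the relative mass on semidirect products, and in Section \ref{S4} we pass to the limit of strong confinement. The two parts of Theorem \ref{main} are proved in Sections \ref{S5} and \ref{S6}. The Appendix works out a numerical example.

We write $A\asymp B$ when the ratio $A/B$ stays between two positive constants. On a Lie group with a left-invariant metric we set $p_t(x)=p_t(e,x)$.

\section{Preliminaries}\label{S2}

This section contains two lemmas on heat kernels, which are used only in Section \ref{S6}, and a classical expansion of the Brownian bridge. Our general reference for heat kernels is \cite{Gri09}.

\subsection{Large times on compact groups}
The first lemma bounds the relative mass from below at all large times, in terms of the on-diagonal kernel at two fixed times.

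\begin{lemma}\label{large}
Let $G$ be a compact connected Lie group with a left-invariant metric, and let $x=\exp X$. Then for all $T>0$ and $t\ge 2T$,
$$1-\frac{p_t(x)}{p_t(e)}\le\frac{|X|^2}{2T}\,\log\frac{p_T(e)}{p_{2T}(e)} .$$
\end{lemma}

\begin{proof}
Put $f=p_{t/2}$. The Riemannian measure is bi-invariant and $f(y)=f(y^{-1})$. Hence $\int f(y)f(yx)\dd y=p_t(x)$, and
$$2\,\big(p_t(e)-p_t(x)\big)=\|f(\,\cdot\,x)-f\|_2^2\le\|Xf\|_2^2\le|X|^2\,\|\nabla f\|_2^2=-|X|^2\,\partial_tp_t(e).$$
The function $t\mapsto p_t(e)$ is a positive combination of exponentials, so it is log-convex. For $t\ge2T$ this gives $-\partial_t\log p_t(e)\le T^{-1}\log\big(p_T(e)/p_{2T}(e)\big)$.
\end{proof}

\subsection{Convergence of heat kernels}
The next lemma is of a standard type, compare \cite{Lu12}. We include the proof because we need convergence down to time zero. Heat kernels are extended by $0$ to $t\le0$.

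\begin{lemma}\label{conv}
Let $(M,g)$ be a connected homogeneous Riemannian manifold, let $o\in M$, and let $\Omega_j\ni o$ be open sets increasing to $M$. Let $(M_j,g_j)$ be compact connected manifolds of the same dimension, with heat kernels $p^j_t$. Suppose that $\Phi_j:\Omega_j\to M_j$ are embeddings such that $\Phi_j^*g_j\to g$ smoothly on compact sets. Then
$$u_j(t,y):=p^j_t(\Phi_j(o),\Phi_j(y))\longrightarrow p_t(o,y)$$
locally uniformly on $(\R\times M)\smallsetminus\{(0,o)\}$.
\end{lemma}

\begin{proof}
Let $\mu_j$ and $\Delta_j$ be the measure and the Laplacian of $\Phi_j^*g_j$. Away from $(0,o)$, the function $u_j$ is a smooth non-negative solution of $\partial_tu_j=\Delta_ju_j$, and $\int u_j(t,\cdot)\dd\mu_j\le1$. By interior parabolic estimates, every subsequence has a further subsequence converging locally smoothly on $(\R\times M)\smallsetminus\{(0,o)\}$. The limit $u$ is a non-negative solution of the heat equation on $M$. It vanishes for $t\le0$, and $\int u(t,\cdot)\le1$.

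For $\psi\in C_c^\infty(M)$, $t>0$ and large $j$,
$$\Big|\int\psi\,u_j(t,\cdot)\dd\mu_j-\psi(o)\Big|\le t\,\|\Delta_j\psi\|_\infty\le C_\psi\,t .$$
Hence $u(t,\cdot)\to\delta_o$ as $t\downarrow0$. The heat kernel is minimal among non-negative fundamental solutions of mass at most one \cite[Section 9.1]{Gri09}, so $u\ge p_t(o,\cdot)$. A homogeneous manifold is stochastically complete, so $\int p_t(o,\cdot)=1$ and equality holds.
\end{proof}

\subsection{The centred Brownian bridge}
Let $(\beta_u)_{0\le u\le1}$ be a standard real Brownian bridge, with law $\PP$. Set
$$Z_u=\beta_u-\int_0^1\beta_v\dd v,\qquad S=\int_0^1Z_u^2\dd u=\frac12\int_0^1\!\!\int_0^1(\beta_u-\beta_v)^2\dd u\dd v .$$
The process $Z$ is stationary on the circle, and it has the expansion \cite{Wat61}
\begin{equation}\label{watson}
Z_u=\sum_{k\ge1}\frac{\xi_k\cos2\pi ku+\eta_k\sin2\pi ku}{\sqrt2\,\pi k},\qquad S=\sum_{k\ge1}\frac{\xi_k^2+\eta_k^2}{4\pi^2k^2},
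\end{equation}
where the $\xi_k,\eta_k$ are independent standard Gaussian variables. For a bridge in $\R^d$, we write $Z=(Z^1,\dots,Z^d)$ and $S_1,\dots,S_d$ for the corresponding quantities.

\section{Relative mass on semidirect products}\label{S3}

We now introduce the groups on which all computations take place. A \emph{datum} is a tuple $(d,V,U,A,x)$, where
\begin{itemize}
\item $V$ is a Euclidean space of even dimension $2m$, and $x\in V\smallsetminus\{0\}$;
\item $U:\R^d\to\mathrm{SO}(V)$ is a continuous homomorphism which is trivial on $2\pi L\mathbb Z^d$ for some integer $L\ge1$;
\item $A$ is a positive definite symmetric operator on $V$.
\end{itemize}
Write $A(\theta)=U(\theta)AU(\theta)^{-1}$, and let $\alpha_-$ and $\alpha_+$ be the least and the largest eigenvalue of $A$. Let $G=V\rtimes\R^d$, with the law $(v,\theta)(v',\theta')=(v+U(\theta)v',\theta+\theta')$ and the left-invariant metric
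\begin{equation}\label{metric}
|\mathrm d\theta|^2+\langle A(\theta)^{-1}\mathrm dv,\mathrm dv\rangle .
\end{equation}
The \emph{relative mass of the datum} is $r(t)=p_t(x,0)/p_t(0,0)$, where $(x,0)$ and $(0,0)=e$ are points of $G$.

\begin{proposition}\label{formula}
Let $\beta$ be a standard Brownian bridge in $\R^d$, and put $\bar A=\int_0^1A(\sqrt{2t}\,\beta_u)\dd u$. Then
\begin{equation}\label{rformula}
r(t)=\frac{\E\big[(\det\bar A)^{-1/2}\exp\big(-\langle x,\bar A^{-1}x\rangle/4t\big)\big]}{\E\big[(\det\bar A)^{-1/2}\big]} .
\end{equation}
Moreover, $p_t(e)\asymp t^{-\dim G/2}$ for all $t>0$, and
\begin{equation}\label{squeeze}
e^{-|x|^2/4\alpha_-t}\le r(t)\le e^{-|x|^2/4\alpha_+t}.
\end{equation}
\end{proposition}

\begin{proof}
The determinant of $A(\theta)$ is constant. Hence the Riemannian measure is $(\det A)^{-1/2}\dd v\dd\theta$, and the Laplacian is $\Delta_\theta+\sum_{i,j}A(\theta)_{ij}\,\partial_{v_i}\partial_{v_j}$. Consider the diffusion $(v_s,\theta_s)$ with this generator, started at $e$. Then $\theta_s/\sqrt2$ is a standard Brownian motion and, given this path, $v_t$ is a centred Gaussian vector with covariance $2\int_0^tA(\theta_s)\dd s$. Conditioning on $\theta_t=\theta$, we obtain
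$$p_t(v,\theta)=\frac{(\det A)^{1/2}\,e^{-|\theta|^2/4t}}{(4\pi t)^{\dim G/2}}\;\E\Big[(\det\bar A_\theta)^{-1/2}\,e^{-\langle v,\bar A_\theta^{-1}v\rangle/4t}\Big],$$
where $\bar A_\theta=\int_0^1A(u\theta+\sqrt{2t}\,\beta_u)\dd u$. Both sides are continuous in $(v,\theta)$, so the identity holds at every point. All assertions follow on taking $\theta=0$, since $\alpha_-I\le\bar A\le\alpha_+I$.
\end{proof}

By \eqref{squeeze}, the relative mass of a datum lies in $\mathcal C$. Let $\mathcal S\subseteq\mathcal C$ be the uniform closure of the set of all these relative masses. Theorem \ref{main}(i) will follow once we show that $\mathcal S=\mathcal C$.

\begin{remark}\label{closure}\rm
Two properties of $\mathcal S$ will be used repeatedly.
\begin{enumerate}
\item[(a)] $\mathcal S$ is closed under products. Indeed, the direct product of two data is a datum, and heat kernels multiply on Riemannian products.
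\item[(b)] Suppose that $r_j\in\mathcal S$ converge locally uniformly on $(0,\infty)$, and that $e^{-C/t}\le r_j(t)\le e^{-c/t}$ with $c,C>0$ independent of $j$. Then the convergence is uniform on $[0,\infty]$, so the limit lies in $\mathcal S$.
\end{enumerate}
\end{remark}

\section{Confinement of the bridge}\label{S4}

The purpose of this section is to replace the path integral \eqref{rformula} by a finite-dimensional Gaussian integral. Let $\gamma$ denote a standard Gaussian vector in $\R^d$.

\begin{proposition}\label{confine}
Let $(d,V,U,A,x)$ be a datum. Put
\begin{equation}\label{BQ}
B_t=\E\,A(\sqrt t\,\gamma),\qquad Q_t=\big\langle U(\sqrt t\,\gamma)x,\;B_t^{-1}\,U(\sqrt t\,\gamma)x\big\rangle .
\end{equation}
Then the function $F(t)=\E\exp(-Q_t/4t)$ belongs to $\mathcal S$.
\end{proposition}

We need two lemmas. The first describes the bridge under a weight which favours small paths.

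\begin{lemma}\label{tilt}
For every integer $N\ge1$, the variable $(S_1\cdots S_d)^{-N/2}$ is integrable. Let $\PP_N$ be the probability measure whose density with respect to the law of the bridge is proportional to this variable, and put $Y_u=2\sqrt N\,Z_u$. Then for distinct $u,v\in[0,1)$, the law of $(Y_u,Y_v)$ under $\PP_N$ converges, as $N\to\infty$, to that of two independent copies of $\gamma$.
\end{lemma}

\begin{proof}
The coordinates are independent under $\PP_N$, so we may assume that $d=1$. We have
$$S^{-N/2}=c_N\int_0^\infty\omega^{N-1}e^{-2\omega^2S}\dd\omega$$
for a constant $c_N>0$. By \eqref{watson},
$$\E\,e^{-2\omega^2S}=\prod_{k\ge1}\Big(1+\frac{\omega^2}{\pi^2k^2}\Big)^{-1}=\frac{\omega}{\sinh\omega}.$$
This proves integrability. It also shows that $\PP_N$ is a mixture of the probability measures $\PP^\omega$ proportional to $e^{-2\omega^2S}\,\PP$, where $\omega$ has density proportional to
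$$\frac{\omega^N}{\sinh\omega}=2\sum_{j\text{ odd}}\omega^Ne^{-j\omega}.$$
This density is a mixture of Gamma densities of shape $N+1$ and rate $j$, with weights proportional to $j^{-N-1}$. The weight of $j=1$ tends to $1$, so $\omega/N\to1$ in probability.

Under $\PP^\omega$ the coefficients in \eqref{watson} are independent centred Gaussian variables, and $\xi_k,\eta_k$ have variance $(1+\omega^2/\pi^2k^2)^{-1}$. Thus $Y$ is a centred Gaussian process, and with $w=|u-v|\in[0,1)$ its covariance is
$$\sum_{k\ge1}\frac{2N\cos2\pi kw}{\pi^2k^2+\omega^2}=\frac N\omega\Big(\frac{\cosh(\omega(1-2w))}{\sinh\omega}-\frac1\omega\Big).$$
As $N\to\infty$ and $\omega/N\to1$, this tends to $1$ if $w=0$, and to $0$ if $0<w<1$.
\end{proof}

The second lemma shows that this weight can be produced by enlarging the group.

\begin{lemma}\label{aux}
Let $(d,V,U,A,x)$ be a datum and let $N=2k^2$, where $k\ge1$ is an integer. Put $\bar A_N=\int_0^1A(2\sqrt{Nt}\,\beta_u)\dd u$, and write $\E_N$ for the expectation under $\PP_N$. Then the function
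\begin{equation}\label{rN}
r_N(t)=\frac{\E_N\big[(\det\bar A_N)^{-1/2}\exp\big(-\langle x,\bar A_N^{-1}x\rangle/4t\big)\big]}{\E_N\big[(\det\bar A_N)^{-1/2}\big]}
\end{equation}
belongs to $\mathcal S$ and satisfies \eqref{squeeze}.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and $\kappa=1/\ell$, where $\ell\ge1$ is an integer. We define a datum on the space $V\oplus(\R^2)^{dN}$, with the same base $\R^d$ and with marked vector $(x,0)$. On $V$ we let $\theta$ act by $U(2k\theta)$, and we keep the operator $A$. For each $j=1,\dots,d$, we let $\theta$ act on $N$ of the planes by rotation through the angle $\kappa\theta_j$. Each plane carries the operator $\diag(1,a)$, where $a=\delta\kappa^2$.

The averaged operator in Proposition \ref{formula} is then block diagonal. Its block on $V$ is $\bar A_N$, because $2k\sqrt{2t}=2\sqrt{Nt}$. Its block on a plane of the $j$-th family is $aI+(1-a)P$, where $P$ is the average over $u\in[0,1]$ of the orthogonal projection onto the line of angle $\psi_u=\kappa\sqrt{2t}\,\beta^j_u$. We have
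$$\operatorname{tr}P=1,\qquad \det P=\frac12\int_0^1\!\!\int_0^1\sin^2(\psi_u-\psi_v)\dd u\dd v .$$
Hence the determinant of this block is $\kappa^2D_j$, where
$$D_j=\delta+\frac{(1-a)^2}{2\kappa^2}\int_0^1\!\!\int_0^1\sin^2(\psi_u-\psi_v)\dd u\dd v .$$
By \eqref{rformula}, the relative mass of the new datum is given by the right side of \eqref{rN}, with $\E_N[\,\cdot\,]$ replaced by $\E[(D_1\cdots D_d)^{-N/2}\,\cdot\,]$.

As $\ell\to\infty$, we have $D_j\to\delta+2tS_j$, while $D_j\ge\delta$. By dominated convergence we may replace the weight by $\prod_j(\delta/2t+S_j)^{-N/2}$, the power of $2t$ cancelling in the quotient. As $\delta\to0$, this weight increases to the integrable variable $\prod_jS_j^{-N/2}$, and we obtain $r_N$.

Both limits remain valid when $t$ is replaced by a sequence converging in $(0,\infty)$, so they are locally uniform in $t$. All the functions involved are weighted averages of $\exp(-\langle x,\bar A_N^{-1}x\rangle/4t)$. They therefore satisfy \eqref{squeeze}, with the constants of the original datum. Remark \ref{closure}(b), applied twice, completes the proof.
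\end{proof}

We can now pass to the limit in $N$.

\begin{proof}[Proof of Proposition \ref{confine}]
Let $N=2k^2\to\infty$, and let $t_N\to t\in(0,\infty)$. By Lemma \ref{aux} and Remark \ref{closure}(b), it suffices to show that $r_N(t_N)\to F(t)$.

Since $\beta_u=Z_u-Z_0$, we have $2\sqrt{Nt_N}\,\beta_u=\sqrt{t_N}\,(Y_u-Y_0)$. Therefore, at time $t_N$,
$$\bar A_N=U(\sqrt{t_N}\,Y_0)^{-1}\,\widetilde B_N\,U(\sqrt{t_N}\,Y_0),\qquad\text{where}\quad\widetilde B_N=\int_0^1A(\sqrt{t_N}\,Y_u)\dd u .$$
The function $\theta\mapsto A(\theta)$ is bounded and continuous. In the Hilbert--Schmidt norm, Lemma \ref{tilt} and dominated convergence give
$$\E_N\|\widetilde B_N-B_t\|^2=\int_0^1\!\!\int_0^1\E_N\big\langle A(\sqrt{t_N}\,Y_u)-B_t,\;A(\sqrt{t_N}\,Y_v)-B_t\big\rangle\dd u\dd v\longrightarrow0 .$$
As $B_t$ is deterministic, the pair $(\widetilde B_N,Y_0)$ converges in law to $(B_t,\gamma)$. Now $\det\bar A_N=\det\widetilde B_N$, and
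$$\langle x,\bar A_N^{-1}x\rangle=\big\langle U(\sqrt{t_N}\,Y_0)x,\;\widetilde B_N^{-1}\,U(\sqrt{t_N}\,Y_0)x\big\rangle .$$
Since $\alpha_-I\le\widetilde B_N\le\alpha_+I$, the integrands in \eqref{rN} are bounded continuous functions of $(\widetilde B_N,Y_0,t_N)$. In the limit, the numerator is $(\det B_t)^{-1/2}F(t)$ and the denominator is $(\det B_t)^{-1/2}$.
\end{proof}

Taking many copies of one group leaves only the mean of $Q_t$.

\begin{corollary}\label{mean}
For every datum and every $c>0$, the function $t\mapsto\exp(-c\,\E Q_t/t)$ belongs to $\mathcal S$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{confine} with $x$ replaced by $\sqrt{4c/K}\,x$, where $K\ge1$ is an integer. By Remark \ref{closure}(a), the function $\big(\E\,e^{-cQ_t/Kt}\big)^K$ lies in $\mathcal S$. We have $|x|^2/\alpha_+\le Q_t\le|x|^2/\alpha_-$. Hence, as $K\to\infty$, these functions converge locally uniformly to $\exp(-c\,\E Q_t/t)$, and Remark \ref{closure}(b) applies.
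\end{proof}

\section{Approximation on solvable groups}\label{S5}

In this section we prove Theorem \ref{main}(i). We first compute $\E Q_t$ for tensor products of planes. For $b\in(-1,1)$ and $\nu>0$, set
\begin{equation}\label{q}
q_{b,\nu}(t)=\frac{1-b\,e^{-4\nu^2t}}{1-b^2e^{-4\nu^2t}} .
\end{equation}

\begin{lemma}\label{tensor}
Let $b_1,\dots,b_d\in(-1,1)$, and let $\nu_1,\dots,\nu_d$ be positive rational numbers. Then there is a datum for which
$$\E Q_t=\prod_{j=1}^dq_{b_j,\nu_j}(t)\qquad\text{for all }t>0 .$$
\end{lemma}

\begin{proof}
Suppose first that $d=1$. Take $V=\R^2$, $A=\diag(1+b,1-b)$ and $x=(1,0)$, and let $U(\theta)$ be the rotation through $\nu\theta$. Then
$$A(\theta)=I+b\begin{pmatrix}\cos2\nu\theta&\sin2\nu\theta\\ \sin2\nu\theta&-\cos2\nu\theta\end{pmatrix}.$$
With $\mu=\E\cos(2\nu\sqrt t\,\gamma)=e^{-2\nu^2t}$, we get $B_t=\diag(1+b\mu,1-b\mu)$ and
$$Q_t=\frac{\cos^2(\nu\sqrt t\,\gamma)}{1+b\mu}+\frac{\sin^2(\nu\sqrt t\,\gamma)}{1-b\mu}.$$
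Consequently,
$$\E Q_t=\frac{1+\mu}{2(1+b\mu)}+\frac{1-\mu}{2(1-b\mu)}=\frac{1-b\mu^2}{1-b^2\mu^2}=q_{b,\nu}(t).$$

In general, let $(1,V_j,U_j,A_j,x_j)$ be this datum for the parameters $(b_j,\nu_j)$. Put
$$V=\bigotimes_jV_j,\qquad U(\theta)=\bigotimes_jU_j(\theta_j),\qquad A=\bigotimes_jA_j,\qquad x=\bigotimes_jx_j .$$
This is a datum, because the $\nu_j$ are rational. The coordinates of $\gamma$ are independent, so $B_t$ is the tensor product of the $d$ corresponding matrices. Hence $Q_t$ is the product of the $d$ corresponding random variables, and these are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For a real function $h\in C([0,\infty])$, define $\varphi_h\in\mathcal C$ by
$$\varphi_h(t)=\exp\big(-e^{h(t)}/t\big).$$
The function $s\mapsto\exp(-e^s)$ is $1$-Lipschitz, so $\|\varphi_h-\varphi_{h'}\|_\infty\le\|h-h'\|_\infty$. Therefore the set $\mathcal H=\{h:\varphi_h\in\mathcal S\}$ is closed. By Corollary \ref{mean} and Lemma \ref{tensor}, it contains all functions
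$$c_0+\sum_{j=1}^d\log q_{b_j,\nu_j},\qquad c_0\in\R,\quad|b_j|<1,\quad\nu_j\in\mathbb Q_{>0}.$$
Repetitions among the pairs $(b_j,\nu_j)$ are allowed. For every $c\in\R$, formula \eqref{q} gives
$$K\log q_{-c/K,\,\nu}(t)\longrightarrow c\,e^{-4\nu^2t}\qquad\text{as }K\to\infty,$$
uniformly on $[0,\infty]$. It follows that $\mathcal H$ contains every finite sum $c_0+\sum_jc_je^{-4\nu_j^2t}$ with real coefficients and rational $\nu_j>0$. The map $\nu\mapsto e^{-4\nu^2t}$ is continuous from $(0,\infty)$ to $C([0,\infty])$, so the $\nu_j$ may be arbitrary positive numbers. In particular, $\mathcal H$ contains all polynomials in $e^{-4t}$. By the Weierstrass theorem, $\mathcal H=C([0,\infty])$.

It remains to check that the functions $\varphi_h$ are dense in $\mathcal C$. Let $\varphi\in\mathcal C$ and $0<\varepsilon<1$. Choose a compact interval $J\subset(0,\infty)$ outside which $|\varphi(t)-e^{-1/t}|\le\varepsilon$. Choose a continuous function $\chi:(0,\infty)\to[0,1-\varepsilon]$ with compact support, equal to $1-\varepsilon$ on $J$. Then
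$$\widetilde\varphi(t)=\chi(t)\,\varphi(t)+(1-\chi(t))\,e^{-1/t}$$
takes values in $(0,1)$ and satisfies $\|\widetilde\varphi-\varphi\|_\infty\le\varepsilon$. The function $h(t)=\log(-t\log\widetilde\varphi(t))$ is continuous with compact support in $(0,\infty)$, and $\widetilde\varphi=\varphi_h$. Hence $\mathcal S=\mathcal C$.
\end{proof}

\section{Approximation on $\SU(n)$}\label{S6}

Theorem \ref{main}(ii) follows from part (i), as proved above, and from the next proposition.

\begin{proposition}\label{compact}
Let $(d,V,U,A,x)$ be a datum, with $\dim V=2m$ and relative mass $r$. Let $n\ge m+d+2$. Then there are left-invariant metrics $g_L$ on $\SU(n)$ and points $x_L\in\SU(n)$ such that the relative masses $r_L(t)=p^L_t(x_L)/p^L_t(e)$ converge to $r$ uniformly on $(0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the metrics.} Identify $V$ isometrically with $\mathbb C^m$ in such a way that $U(\theta)=\diag(\chi_1(\theta),\dots,\chi_m(\theta))$, where the $\chi_k$ are characters of $\R^d$. Let $L$ tend to infinity through integers for which $U$ is trivial on $2\pi L\mathbb Z^d$. Define $\iota:\R^d\to\SU(n)$ by
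$$\iota(\theta)=\diag\big(\chi_1(\theta),\dots,\chi_m(\theta),\;e^{i\theta_1/L},\dots,e^{i\theta_d/L},\;\chi_0(\theta),\;1,\dots,1\big),$$
where $\chi_0$ is chosen to make the determinant equal to $1$. The kernel of $\iota$ is $2\pi L\mathbb Z^d$, and its image is a torus $T$ with Lie algebra $\mathfrak t$. The last diagonal entry is $1$, because $n\ge m+d+2$.

Let $E_{jk}$ denote the matrix units. We embed $V$ in $\mathfrak{su}(n)$ by $v\mapsto\sum_{k\le m}(v_kE_{kn}-\bar v_kE_{nk})$. Then $\Ad\iota(\theta)$ acts on $V$ as $U(\theta)$. Let $W$ be the orthogonal complement of $\mathfrak t\oplus V$ for a fixed bi-invariant inner product, with the induced norm. The torus $T$ acts on $W$ by isometries. The dimension of $W$ does not depend on $L$, so we may identify $W$ with a fixed Euclidean space. For $s\ge1$, let $g_{L,s}$ be the left-invariant metric given on $\mathfrak{su}(n)=V\oplus\mathfrak t\oplus W$ by
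$$|v+\mathrm d\iota(\theta)+w|^2=s^2\langle A^{-1}v,v\rangle+|\theta|^2+s^2|w|^2 .$$

\emph{Step 2: the contraction.} Let $M=G\times W$ be the Riemannian product, where $G$ carries the metric \eqref{metric}, and let $o=(0,0,0)$. On
$$\Omega_L=\{(v,\theta,w)\in M:\ |v|+|\theta|+|w|<L\}$$
define
$$\Phi_{L,s}(v,\theta,w)=\exp\big((v+w)/s\big)\,\iota(\theta).$$
Since $V\oplus W$ is a complement of $\mathfrak t$ and $T$ is closed, the map $(y,\tau)\mapsto\exp(y)\,\tau$ is an embedding of $\mathcal O\times T$ for some neighbourhood $\mathcal O$ of $0$ in $V\oplus W$. Hence, for fixed $L$ and large $s$, the map $\Phi_{L,s}$ is an embedding of $\Omega_L$.

With $y=v+w$, the pull-back of the left Maurer--Cartan form is
$$\Phi_{L,s}^{-1}\,\mathrm d\Phi_{L,s}=\mathrm d\iota(\mathrm d\theta)+\Ad\iota(\theta)^{-1}\big(s^{-1}\mathrm dy+O(s^{-2})\big).$$
For fixed $L$, the error is uniform on $\Omega_L$, together with each of its derivatives. Thus, in the same sense,
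$$\Phi_{L,s}^*\,g_{L,s}=|\mathrm d\theta|^2+\langle A(\theta)^{-1}\mathrm dv,\mathrm dv\rangle+|\mathrm dw|^2+O(s^{-1}).$$
The main term is the metric of $M$. Choose $s=s(L)$ so large that $\Phi_{L,s}$ is an embedding and that the error is at most $1/L$ in $C^L(\Omega_L)$. Put $g_L=g_{L,s}$ and $x_L=\Phi_{L,s}(x,0,0)=\exp(x/s)$.

Lemma \ref{conv} now applies. The relative mass of $M$ at the point $(x,0,0)$ is $r$, since the Euclidean factor cancels. Hence $r_L\to r$ locally uniformly on $(0,\infty)$.

\emph{Step 3: small and large times.} Write $p^M_t$ for the heat kernel of $M$ issued from $o$. The function $t\mapsto p^L_t(e)$ is decreasing, so $r_L(t)\le p^L_t(x_L)/p^L_1(e)$ for $t\le1$. By Lemma \ref{conv}, $p^L_1(e)\to p^M_1(o)>0$, and $p^L_t(x_L)\to p^M_t(x,0,0)$ uniformly for $0\le t\le1$. The last function tends to $0$ as $t\to0$. Therefore
$$\lim_{t_0\to0}\ \limsup_{L\to\infty}\ \sup_{t\le t_0}r_L(t)=0 .$$

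By Proposition \ref{formula}, $p^M_t(o)\asymp t^{-\dim M/2}$. So there is a constant $C$ such that $p^M_{t_1}(o)/p^M_{2t_1}(o)\le C$ for all $t_1>0$. The squared $g_L$-norm of the vector $x/s$ equals $\langle A^{-1}x,x\rangle$. Lemmas \ref{large} and \ref{conv} then give
$$\limsup_{L\to\infty}\ \sup_{t\ge2t_1}\big(1-r_L(t)\big)\le\frac{\langle A^{-1}x,x\rangle\log C}{2t_1},$$
and the right side tends to $0$ as $t_1\to\infty$. Since $r\in\mathcal C$ and $0\le r_L\le1$, the convergence $r_L\to r$ is uniform on $(0,\infty)$.
\end{proof}

We finish with the proof of the corollary stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}(ii), we may choose a metric and a point $x$ whose relative mass is not non-decreasing. Suppose that
$$p_t(xy)+p_t(xy^{-1})\ge2\,p_t(x)\,p_t(y)/p_t(e)$$
for all $t$ and $y$. Multiply by $p_s(y)=p_s(y^{-1})$ and integrate in $y$. The semigroup property gives $p_{t+s}(x)\ge p_t(x)\,p_{t+s}(e)/p_t(e)$ for all $s,t>0$, which is a contradiction.
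\end{proof}

\section{Appendix}

We illustrate with specific numbers where the monotonicity is lost. Take $b=\frac12$ and $\nu=1$ in \eqref{q}, so that
$$q(t)=\frac{4-2z}{4-z},\qquad z=e^{-4t}.$$
Consider the tensor product of $d$ copies of the corresponding plane, with marked vector $\lambda x$, where $\lambda>0$ is small. The function of Proposition \ref{confine} is
$$F(t)=1-\frac{\lambda^2}{4}\,\frac{q(t)^d}{t}+O(\lambda^4)$$
for each fixed $t>0$. The factor $1/t$ reflects the ordinary spreading of heat. The factor $q(t)^d$ increases with $t$. Indeed, $x$ points in the fastest direction of the fibre, and as the confined bridge spreads out, this direction gets averaged with slower ones.

A single plane is not enough for the second effect to prevail, because
$$t\,\frac{q'(t)}{q(t)}=4te^{-4t}\,\frac{2}{(2-z)(4-z)}\le\frac{2}{3e}<1 .$$
Tensor powers amplify it. At the times $t_1=\frac14\log2$ and $t_2=2t_1$, we have $q(t_1)=\frac67$ and $q(t_2)=\frac{14}{15}$. For $d=9$,
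$$\frac{q(t_2)^9/t_2}{q(t_1)^9/t_1}=\frac12\Big(1+\frac4{45}\Big)^9\ge\frac12\Big(1+9\cdot\frac4{45}+36\cdot\frac{16}{2025}\Big)>1 .$$
Hence $F(t_2)<F(t_1)$ when $\lambda$ is small. By Section \ref{S4}, the same strict inequality holds for the relative mass on the group
$$\big(\R^{512}\oplus\R^{18N}\big)\rtimes\R^9$$
constructed in Lemma \ref{aux}, provided that $N$ is large, then $\delta$ is small, and then $\ell$ is large. By Proposition \ref{compact}, it also holds for suitable left-invariant metrics on $\SU(n)$, for all $n\ge9N+267$.

\end{document}
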